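# A short proof of the Djament–Touzé finiteness theorem for polynomial functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djament and Touzé proved that finitely generated polynomial functors over a finitely generated commutative ring, with noetherian coefficients, are noetherian and have resolutions by finitely generated projectives. We give an elementary proof of the most general form of their theorem. Noetherianity follows from Hilbert's basis theorem and one identity between symmetrized tensors. The resolutions then come from the ordinary bar complex.

## 1. Introduction

Let $k$ be a commutative noetherian ring and $A$ a ring. Let $\mathcal F(A,k)$ be the category of all functors from finitely generated projective right $A$-modules to $k$-modules. For an abelian group $V$, put $V_k=k\otimes_{\mathbb Z}V$. Unmarked tensor products are over $k$. A commutative $k$-algebra is *essentially of finite type* if it is a localization of a finitely generated one.

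**Theorem.** *Suppose there are a commutative $k$-algebra $L$, essentially of finite type, and a $k$-algebra map $L\to A_k$ making $A_k$ a finitely generated left $L$-module. Let $F\in\mathcal F(A,k)$ be a finitely generated polynomial functor.*

1. *$F$ is noetherian.*
2. *If $A$ is left noetherian, then $F$ has a resolution by finitely generated projective objects of $\mathcal F(A,k)$.*

Both parts apply when $A$ is a finitely generated commutative ring, with $L=A_k$.

### Previous work

When the image of $L$ is central, parts 1 and 2 are Theorems 5.8 and 5.2 of Djament and Touzé [DT24]. These are the general forms of their Theorems 1 and 2. Their proof, also presented in the lectures [Dj], is the only one I know of. It has four stages.

- Strict polynomial functors are shown to form a locally noetherian category, using generalized Schur algebras.
- Finitely generated strict functors are shown to have finitely generated projective resolutions as ordinary functors. This uses the homological finiteness theorems of the earlier paper [DT23] and a non-flat base change.
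- Pirashvili's recollement [Pi] then gives both conclusions together, for left noetherian $A$.
- A decomposition of $k$ and faithfully flat descent remove the noetherian hypothesis on $A$ from part 1.

### What is new

The proof below rests on two simplifications.

First, **part 1 is proved directly, with no homological algebra.** We trap any subfunctor of a tensor power between two finitely generated functors whose quotient has smaller degree. The hypothesis on $A$ enters only through $A_k$, so no descent is needed. Centrality of $L$ is not needed either.

Second, **part 2 is deduced from part 1 using only the bar complex.** We induct on the length of the resolution and treat all polynomial degrees at once. It then suffices to know that group homology is a finitely generated polynomial functor, and we never have to compute it.

We use no result of [DT23], [DT24] or [Pi], and no theory of strict polynomial functors. Beyond elementary module theory and homological algebra, the inputs are Hilbert's basis theorem and the Eilenberg–Zilber theorem.

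Several ideas are borrowed. Section 2 is classical [EM, Pa]. Lemma 3 is Noether's argument from invariant theory, applied as in [DT24, Theorem 3.2]. The comparison of ordinary and strict structures modulo lower degree, the finite generation of divided powers, and the use of a bound on the torsion of $A$ also come from [DT24]. Improving a finiteness property by means of a non-exact complex of projectives is a device from [DT23] and from the proof of the Breen–Deligne resolution in [Sc]. The latter proof uses the stable homology of Eilenberg–Mac Lane spaces, which we avoid.

## 2. Reduction to tensor powers

By Yoneda's lemma, the functors
$$P_n(V)=k[\operatorname{Hom}_A(A^n,V)]=k[V^n]$$
are projective, and a functor is finitely generated exactly when it is a quotient of a finite sum of them. A functor is *noetherian* if all its subfunctors are finitely generated. Quotients and extensions of noetherian functors are noetherian.

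Let $F$ be a functor from any additive category to $k$-modules. Its *$r$-fold deviation* at maps $f_1,\dots,f_r\colon U\to V$ is
$$F(f_1|\cdots|f_r)=\sum_{J\subseteq\{1,\dots,r\}}(-1)^{r-|J|}\,F\Big(\sum_{j\in J}f_j\Big).$$
The functor is *polynomial of degree $\le d$* if all its $(d+1)$-fold deviations vanish [EM]. This property passes to subfunctors and quotients.

It suffices to test the deviations $F(e_0|\cdots|e_d)$ at the projectors of direct sums $V_0\oplus\dots\oplus V_d$, because every deviation factors through one of these with all $V_j=U$. The image of $F(e_0|\cdots|e_d)$ is the cross effect $cr_{d+1}F(V_0,\dots,V_d)$, so the definition agrees with that of [DT24].

Let $I$ be the augmentation ideal in the group algebra $k[\operatorname{Hom}(U,V)]$ of the additive group $\operatorname{Hom}(U,V)$. Then $I^r$ is spanned over $k$ by the products $([f_1]-1)\cdots([f_r]-1)$. Hence $F$ has degree $\le d$ exactly when, for all $U$ and $V$, the linear map $[f]\mapsto F(f)$ kills $I^{d+1}$.

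**Lemma 1.** *A functor $F$ has degree $\le d$ if and only if, for every finite direct sum $V=\bigoplus_j V_j$, the module $F(V)$ is the sum of the images of the modules $F(\bigoplus_{j\in J}V_j)$ with $|J|\le d$. In particular, a functor of degree $\le d$ in $\mathcal F(A,k)$ is generated by its value at $A^d$.*

*Proof.* Let $e_j$ be the projectors of $V$. In $k[\operatorname{End}V]$ we have
$$[\mathrm{id}]=\prod_j[e_j]=\sum_J\ \prod_{j\in J}([e_j]-1).$$
The term indexed by $J$ acts on $F(V)$ through $F(\bigoplus_{j\in J}V_j)$. If $F$ has degree $\le d$, the terms with $|J|>d$ act as zero. This proves one implication.

Conversely, $F(e_0|\cdots|e_d)$ kills the image of $F(\bigoplus_{j\in J}V_j)$ whenever $J$ omits an index, since its terms then cancel in pairs.

For the last assertion, decompose $A^n$ into copies of $A$. Each $A^j$ with $j\le d$ is a retract of $A^d$, and each finitely generated projective module is a retract of some $A^n$. ∎

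Put $T^d(V)=(V_k)^{\otimes d}$, with $T^0=k$. By Lemma 1, $T^d$ has degree $\le d$.

**Lemma 2.** *A finitely generated functor of degree $\le d$ in $\mathcal F(A,k)$ has a finite filtration in which each layer is a quotient of some $T^j$ with $j\le d$.*

*Proof.* Adding one generator at a time, we may assume that the functor is a quotient of $P_n$. It is then a quotient of $V\mapsto k[V^n]/I^{d+1}$. Filter by the powers of $I$. The product $([w_1]-1)\cdots([w_j]-1)$ is additive in each $w_i\in V^n$ modulo $I^{j+1}$. So $I^j/I^{j+1}$ is naturally a quotient of $T^j(V^n)$, which is a sum of $n^j$ copies of $T^j(V)$. ∎

## 3. Noetherianity

Fix $d\ge1$. Let $m=(m_1,\dots,m_r)$ be a tuple in a $k$-module $M$. For $\alpha\in\mathbb N^r$ with $|\alpha|=\sum\alpha_j=d$, define $m^{[\alpha]}\in M^{\otimes d}$ by expanding in commuting variables:
$$(t_1m_1+\dots+t_rm_r)^{\otimes d}=\sum_{|\alpha|=d}t^\alpha\, m^{[\alpha]}.$$
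Explicitly,
$$m^{[\alpha]}=\sum_{w\in W(\alpha)}m_{w_1}\otimes\dots\otimes m_{w_d},$$
where $W(\alpha)$ is the set of words containing each letter $j$ exactly $\alpha_j$ times. Let $D(M)\subseteq M^{\otimes d}$ be the $k$-span of all the $m^{[\alpha]}$. It is functorial in $M$ and has the following two properties.

**(D1)** *If a nonempty set $X$ spans $M$, then $D(M)$ is spanned by the $x^{[\alpha]}$ with $x\in X^d$.* Indeed, write each $m_i$ in terms of $X$ and expand. Each resulting $x^{[\beta]}$ involves at most $d$ elements of $X$.

**(D2)** *If $M$ is a $k$-algebra, then $D(M)$ is a subalgebra of $M^{\otimes d}$.* Indeed, compare coefficients in
$$\Big(\sum_i s_ia_i\Big)^{\otimes d}\Big(\sum_j t_jb_j\Big)^{\otimes d}=\Big(\sum_{i,j}s_it_j\,a_ib_j\Big)^{\otimes d}.$$

**Lemma 3.** *Let $L$ be a commutative $k$-algebra essentially of finite type, and $M$ a finitely generated $L$-module. Then $M^{\otimes d}$ is a noetherian $D(L)$-module.*

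*Proof.* Since $M^{\otimes d}$ is finitely generated over $L^{\otimes d}$, we may assume $M=L$. Write $L$ as a localization of a subalgebra $L_0$ generated by $y_1,\dots,y_m$. Let $R$ be the image of $L_0^{\otimes d}$ in $L^{\otimes d}$. It is generated as a $k$-algebra by the tensors $y_{ij}$ having $y_i$ in position $j$ and $1$ elsewhere.

Let $S\subseteq R$ be the $k$-algebra generated by the coefficients of the monic polynomials
$$\prod_{j=1}^d(t-y_{ij})=(t\cdot1-y_i)^{\otimes d},\qquad 1\le i\le m.$$
Then $S\subseteq D(L)$, and $S$ is noetherian by Hilbert's basis theorem. Each $y_{ij}$ is integral over $S$, so $R$ is a finitely generated $S$-module.

Let $N\subseteq L^{\otimes d}$ be a $D(L)$-submodule. Then $N\cap R$ is finitely generated over $S$. Given $z\in N$, choose a common denominator $u\in L_0\cap L^\times$ with $u^{\otimes d}z\in R$. Both $u^{\otimes d}$ and its inverse $(u^{-1})^{\otimes d}$ lie in $D(L)$, so $z\in D(L)\cdot(N\cap R)$. Hence $N$ is finitely generated over $D(L)$. ∎

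### Proof of part 1

By Lemma 2, it suffices to show that every $T^d$ is noetherian. We induct on $d$. The subfunctors of $T^0$ are the ideals of $k$, so let $d\ge1$. By induction and Lemma 2, finitely generated functors of degree $\le d-1$ are noetherian.

Let $F\subseteq T^d$ be any subfunctor, and put $U=A^d$. The algebra $L$ acts on $U_k$ through the scalar matrices in $\operatorname{End}_A(U)_k=M_d(A_k)$, and $U_k$ is finitely generated over $L$. By Lemma 3, there are $x_1,\dots,x_s\in F(U)$ such that
$$F(U)\subseteq\sum_i D(L)\,x_i\qquad\text{in }T^d(U).\tag{1}$$

A tuple $f=(f_1,\dots,f_d)$ of $A$-linear maps $U\to V$ defines operators $f^{[\alpha]}\colon T^d(U)\to T^d(V)$, with tensors of maps acting factor by factor. Let $E\subseteq F$ be the subfunctor generated by the $x_i$, and put
$$G(V)=\operatorname{span}_k\big\{f^{[\alpha]}x_i\ :\ f\in\operatorname{Hom}_A(U,V)^d,\ |\alpha|=d,\ 1\le i\le s\big\}.$$

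**(a) $G$ is a finitely generated subfunctor of $T^d$.** We have $T^d(g)f^{[\alpha]}=(gf_1,\dots,gf_d)^{[\alpha]}$. Let $\iota=(\iota_1,\dots,\iota_d)$ be the inclusions $U\to U^d$. Every tuple $f$ has the form $(g\iota_1,\dots,g\iota_d)$ for some $g\colon U^d\to V$. So $G$ is the subfunctor generated by the finitely many elements $\iota^{[\alpha]}x_i$.

**(b) $F\subseteq G$.** The algebra $D(L)$ acts through $D(\operatorname{End}_A(U)_k)$. By (D1), the latter is spanned by the $f^{[\alpha]}$ with $f\in\operatorname{End}_A(U)^d$. Thus (1) gives $F(U)\subseteq G(U)$. By Lemma 1, $F(U)$ generates $F$.

**(c) $G/E$ has degree $\le d-1$.** For $g_1,\dots,g_d\colon V\to V'$, inclusion–exclusion gives
$$T^d(g_1|\cdots|g_d)=\sum_{\sigma\in\mathfrak S_d}g_{\sigma(1)}\otimes\dots\otimes g_{\sigma(d)}.$$
It follows that
$$T^d(g_1|\cdots|g_d)\circ f^{[\alpha]}=\sum_{w\in W(\alpha)}T^d(g_1f_{w_1}|\cdots|g_df_{w_d}).\tag{2}$$
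Indeed, the left side is $\sum_{\sigma,w}\bigotimes_l g_{\sigma(l)}f_{w_l}$ and the right side is $\sum_{\sigma,w}\bigotimes_l g_{\sigma(l)}f_{w_{\sigma(l)}}$. These agree because each $\sigma$ permutes $W(\alpha)$.

The right side of (2) is a linear combination of maps $T^d(h)$ with $h\colon U\to V'$, so it sends $x_i$ into $E(V')$. Hence all $d$-fold deviations of $G/E$ vanish.

By (a), (c) and induction, $G/E$ is noetherian. By (b), $F/E$ is a subfunctor of it, and so is finitely generated. Since $E$ is finitely generated, so is $F$. ∎

## 4. Finitely generated resolutions

For an abelian group $V$, let $B(V)$ be its unnormalized bar complex with coefficients in $k$. Thus $B_i(V)=k[V^i]$, and the homology of $B(V)$ is the group homology
$$H_i(V;k)=\operatorname{Tor}_i^{k[V]}(k,k).$$
The differential $B_1\to B_0$ is zero. So $B=k\oplus C$ naturally, where $C$ is the part in degrees $\ge1$. The next differential is $[v,w]\mapsto[v]+[w]-[v+w]$, and its cokernel is $V_k$.

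The Eilenberg–Zilber theorem [We, §8.5], applied to nerves of groups, gives a quasi-isomorphism
$$B(V_1)\otimes\dots\otimes B(V_r)\longrightarrow B(V_1\oplus\dots\oplus V_r)\tag{3}$$
that is natural in the $V_j$.

**Lemma 4.** *If $A$ is left noetherian, then for every $i$ the functor $V\mapsto H_i(V;k)$ in $\mathcal F(A,k)$ is polynomial and finitely generated.*

*Proof.* The source of (3) is $\bigoplus_J\bigotimes_{j\in J}C(V_j)$, where $J$ runs over the subsets of $\{1,\dots,r\}$. The summand indexed by $J$ vanishes below degree $|J|$. By naturality, its homology comes from the subgroup $\bigoplus_{j\in J}V_j$. So by Lemma 1, $H_i(-;k)$ has degree $\le i$ on the category of all abelian groups.

The torsion subgroup of $A$ is a finitely generated left ideal, so it is killed by an integer $N\ge1$. Put
$$X=\Big(\mathbb Z\oplus\bigoplus_{n\mid N}\mathbb Z/n\Big)^{i}.$$
Every class in $H_i(A^m;k)$ comes from a finitely generated subgroup of $A^m$. Such a subgroup is a direct sum of groups $\mathbb Z$ and $\mathbb Z/n$ with $n\mid N$, and any sum of at most $i$ of these groups is a retract of $X$. By Lemma 1, $H_i(A^m;k)$ is therefore spanned by the images of $H_i(X;k)$ under the group homomorphisms $X\to A^m$.

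The left $A$-module $\operatorname{Hom}_{\mathbb Z}(X,A)$ embeds in a finite power of $A$, so it has finitely many generators $u_1,\dots,u_r$. Every homomorphism $X\to A^m$ is thus the composite of $u=(u_1,\dots,u_r)\colon X\to A^r$ with an $A$-linear map $A^r\to A^m$. Hence $u_*H_i(X;k)$ generates the functor on free modules, and so also on their retracts.

Finally, $H_i(X;k)$ is a finitely generated $k$-module. Indeed, $k[X]$ is noetherian, so $k$ has a resolution by finitely generated free $k[X]$-modules. ∎

Say that a functor is $FP_n$ if it has a projective resolution whose terms in degrees $\le n$ are finitely generated. Thus $FP_0$ means finitely generated, and $FP_{-1}$ is no condition. For an exact sequence $0\to Y'\to Y\to Y''\to0$, the horseshoe lemma and the mapping cone give, respectively:

- **(E)** If $Y'$ and $Y''$ are $FP_n$, then so is $Y$.
- **(Q)** If $Y'$ is $FP_{n-1}$ and $Y$ is $FP_n$, then $Y''$ is $FP_n$.

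A functor that is $FP_n$ for all $n$ has a resolution by finitely generated projectives. Indeed, by Schanuel's lemma, every finite partial resolution by finitely generated projectives ends in a finitely generated kernel, and so can be continued (see [Br, VIII.4]).

### Proof of part 2

For $d\ge0$, consider the complex $K^d=C^{\otimes d}$ in $\mathcal F(A,k)$, and put $Q^d_i=K^d_i/\partial K^d_{i+1}$. We need three facts.

- Each $K^d_i$ is finitely generated and projective, because $P_a\otimes P_b=P_{a+b}$.
- $Q^d_d=T^d$, by right exactness of the tensor product.
- Each $H_i(K^d)$ is polynomial and finitely generated. Indeed, by (3) it is a direct summand of $V\mapsto H_i(V^d;k)$. Precomposition with $V\mapsto V^d$ preserves polynomiality. It also preserves finite generation, since it is exact and sends $P_n$ to $P_{nd}$. So Lemma 4 applies.

We prove by induction on $n$ that *all the $Q^d_i$, and all finitely generated polynomial functors of any degree, are $FP_n$.* This is clear for $n=0$. Assume it for $n$, and consider the exact sequences
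$$0\to H_{i+1}(K^d)\to Q^d_{i+1}\to\partial K^d_{i+1}\to0,$$
$$0\to\partial K^d_{i+1}\to K^d_i\to Q^d_i\to0.$$
By (Q), the first sequence shows that $\partial K^d_{i+1}$ is $FP_n$. The second then shows that $Q^d_i$ is $FP_{n+1}$. In particular, every $T^d$ is $FP_{n+1}$.

Every subfunctor of $T^d$ is polynomial, and is finitely generated by part 1. It is therefore $FP_n$. By (Q), every quotient of $T^d$ is $FP_{n+1}$. By Lemma 2 and (E), so is every finitely generated polynomial functor. This completes the induction and the proof of the theorem. ∎
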